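\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\title{\bf Irrational genus-zero modular functors and logarithmic intertwining operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

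\begin{abstract}
Huang identified intertwining operator algebras with certain positive-energy, generalized-meromorphic algebras over rational genus-zero modular functors. We remove the hypotheses of rationality, positive energy and generalized meromorphicity. The category of logarithmic intertwining operator algebras, with any set of colors, is shown to be isomorphic to the category of canonical algebras over arbitrary genus-zero modular functors, and every algebra factors through a canonical one. The only regularity assumed is continuity along certain curves ending at the identity of the operad. Holomorphicity, the central charge, the lower bound on the weights and the regularity of the singularities all follow. The proof includes a sewing theorem for arbitrary local coordinates which uses no cofiniteness or semisimplicity condition.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

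We prove here that intertwining operator algebras, with logarithms and infinitely many colors allowed, are the same objects as canonical algebras over genus-zero modular functors. The modular functors need not be rational, and the algebras are not assumed to be meromorphic, holomorphic or of positive energy.

Huang showed in \cite{H1} that vertex operator algebras are the meromorphic positive-energy algebras over the determinant line extensions of the sphere partial operad $K$. He introduced intertwining operator algebras in \cite{H2} and \cite{H4}. In \cite{H3}, Theorem 4.2, he identified them with the canonically-generalized-meromorphic algebras over rational genus-zero modular functors. Three restrictions are placed there on the geometric side: the modular functor is rational, the weights are bounded below, and the correlation functions have a prescribed form. Irrational modular functors and the weakly holomorphic theories of Segal \cite{S} are both defined in \cite{H3}, but the theorem covers neither.

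Much of the later work constructs geometric structures from a vertex operator algebra under a finiteness condition. Damiolini and Woike \cite{DW} obtained modular functors in the strongly rational case. Gui \cite{G} and Gui and Zhang \cite{GZ} proved the convergence of sewing, in all genera, in the $C_2$-cofinite case. Moriwaki \cite{M} proved the operadic gluing of genus-zero conformal blocks on configuration spaces for suitable $C_1$-cofinite modules. On the axiomatic side, Chen \cite{C} compared the algebraic definitions of intertwining operator algebra. Bruegmann \cite{B} observed that, for single-valued holomorphic correlation functions with affine coordinates, meromorphicity follows from a lower bound on the weights.

Our main result, Theorem \ref{main}, removes all three restrictions. We start with finite-dimensional vector spaces attached to the points of $K$, with no bundle structure or connection, acting on graded spaces with finite-dimensional homogeneous components. We show that every such action comes from a logarithmic intertwining operator algebra, and that every such algebra occurs. In particular, all genus-zero weakly holomorphic conformal field theories in the sense of \cite{H3} arise in this way. In rank one we find that the positive energy and meromorphicity axioms for geometric vertex operator algebras can be replaced by continuity. We do keep one weak continuity axiom, which concerns only changes of coordinates tending to the identity. We have not been able to decide whether it can be omitted too.

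Some of our methods have precedents. The sewing theorem rests on a differential equation of the kind used in \cite{TUY} and \cite{G}. The absence of finite-dimensional representations of a Lie algebra of vector fields is used as in Segal's construction of connections \cite{S}. For the device of moving the center of a radially ordered product, compare \cite{HK}. The fact that changes of coordinates act through finite jets is analogous to a theorem of Epstein and Thurston \cite{ET}; we deduce it from a functional equation modeled on that of Koenigs.

Sections 1 and 2 contain the geometric and the algebraic definitions. In Section 3 we prove the sewing theorem and construct a modular functor from a logarithmic intertwining operator algebra. In Section 4 we obtain the Virasoro operators and the positivity of the energy from an algebra over a modular functor. The equivalence theorem is proved in Section 5.

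\section{Genus-zero modular functors}

We first recall the partial operad $K$ of \cite{H1}. Let $G^+$ and $G^-$ be the groups of germs of conformal maps fixing $0$ and $\infty$, respectively. For $k\ge1$, let $G_k^\pm$ be the subgroup of germs of the form $x+O(x^{1\pm k})$. For $f\in G^+$, $g\in G^-$ and $t\in\C^\times$, put
$$f^{(t)}(x)=f(tx)/t,\qquad g^{(t)}(x)=tg(x/t).$$

An element of $K(n)$, $n\ge0$, is a tuple $(g;f_1,\dots,f_n)$. Here $g\in G^-$, and the $f_j$ are germs at $0$ of conformal maps to $\C$ with distinct values $z_j=f_j(0)$. We identify this tuple with $(gA^{-1};Af_1,\dots,Af_n)$ for every invertible affine map $A$, so there is exactly one representative with $g\in G_2^-$. The punctures are $\infty,z_1,\dots,z_n$, and the local coordinates of \cite{H1} are $1/g$ and $f_j^{-1}$.

Let $Q=(g;f_1,\dots,f_n)$ and $Q'=(h;\dots)$. The sewing $Q\circ_iQ'$ is defined if, for some $r>0$, the germs $f_i$ and $h^{-1}$ extend to conformal embeddings of neighborhoods of $|u|\le r$ and $|u|\ge r$ whose images contain no other punctures. One removes the images of the open discs, identifies $f_i(u)$ with $h^{-1}(u)$ for $|u|=r$, and uniformizes. The normalized uniformizing map depends holomorphically on parameters (\cite{H1}, Chapter 3). Two sewings are {\it simultaneous} if their discs can be chosen disjoint. They can then be performed in either order. Operad associativity will always refer to simultaneous sewings.

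Let $C_n$ be the space of $n$-tuples of distinct complex numbers, and put $P(z)=(x;z_1+x,\dots,z_n+x)$ for $z\in C_n$. We identify $f\in G^+$ with $(x;f)$ and $g\in G^-$ with $(g;x)$. The identity of $K$ is $I=(x;x)$. Sewing $f$ to an input or $g$ to the output is always possible and is given by composition. With $\mathring f_j=f_j-z_j$, we thus have
\begin{equation}\label{decomp}
(g;f_1,\dots,f_n)=g\circ P(z)\circ(\mathring f_1,\dots,\mathring f_n).
\end{equation}

\begin{defi}\label{mf}
Let $\A$ be a set of {\it colors} with a distinguished element $\epsilon$. A {\it genus-zero modular functor} $\M$ assigns a finite-dimensional vector space $\M_Q(\alpha_0;\alpha_1,\dots,\alpha_n)$ to each $Q\in K(n)$ and each choice of colors. It is equipped with identities in $\M_I(\alpha;\alpha)$, actions of the symmetric groups, and bilinear maps $\circ_i$ over all the sewings in $K$ with matching colors. These satisfy the operad axioms and the following conditions:
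\begin{enumerate}
\item $\M_{Q\circ_iQ'}$ is spanned by the elements $m\circ_im'$ with $m\in\M_Q$ and $m'\in\M_{Q'}$. If $Q'\in K(0)$, those with intermediate color $\epsilon$ suffice.
\item $\M_Q(\epsilon)$ is one-dimensional for $Q\in K(0)$. A basis vector of $\M_{P(\emptyset)}(\epsilon)$ is part of the data.
\end{enumerate}
We call $\M$ {\it holomorphic} if the spaces form holomorphic vector bundles and the operations are holomorphic.
\end{defi}

The modular functors of \cite{H3}, Definition 1.1, are holomorphic ones with a single color. The rational ones can also be regarded as having finitely many colors. We usually omit the colors from the notation.

For a graded space $W=\coprod_{\lambda\in\C}W_{[\lambda]}$, let $W'$ be the graded dual, $\overline W=\prod_\lambda W_{[\lambda]}$, and $P_\lambda$ the projections. Let $d$ be the operator acting on $W_{[\lambda]}$ as $\lambda$. Limits and holomorphicity of maps into $\overline W$ are understood in terms of matrix elements. The {\it contraction} of two multilinear maps is
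$$\Psi\circ_i\Psi'=\sum_\lambda\Psi(\dots,P_\lambda\Psi'(\cdots),\dots),$$
provided that all its matrix elements converge absolutely.

\begin{defi}\label{alg}
An {\it algebra} over $\M$ consists of $\C$-graded spaces $W^\alpha$, $\alpha\in\A$, not all zero, with finite-dimensional homogeneous subspaces, and linear maps
$$\Upsilon:\M_Q(\alpha_0;\alpha_1,\dots,\alpha_n)\to\Hom(W^{\alpha_1}\otimes\cdots\otimes W^{\alpha_n},\overline{W^{\alpha_0}}).$$
These preserve identities and permutations and take $\circ_i$ to contraction. Writing $N_Q=\Upsilon(\M_Q)$ and $B=N_I$, we require:
\begin{enumerate}
\item {\it Grading}: The elements of $B$ preserve weights, and $e^{sd}\in N_{e^sx}(\alpha;\alpha)$ for all $s\in\C$ and $\alpha\in\A$.
\item {\it Continuity}: For $f\in G_1^\pm$ and $\alpha\in\A$, there are $v_t\in N_{f^{(t)}}(\alpha;\alpha)$, $t>0$, such that $v_t\to1$ as $t\to0$.
\end{enumerate}
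The image of the chosen vector of $\M_{P(\emptyset)}(\epsilon)$ is denoted by $\one$.
\end{defi}

Since $f^{(t)}\to I$, the second axiom holds whenever $\M$ is a vector bundle over $K(1)$ on which $\Upsilon$ is continuous.

A {\it homomorphism} of algebras consists of a map $\alpha\mapsto\tilde\alpha$ of colors preserving $\epsilon$, and linear maps $\varphi:W^\alpha\to\widetilde W^{\tilde\alpha}$ preserving weights and $\one$, such that each $\Psi\in N_Q$ satisfies $\varphi\Psi=\widetilde\Psi\varphi^{\otimes n}$ for some $\widetilde\Psi\in\widetilde N_Q$.

We shall often use the following form of Laurent's theorem. An {\it expansion} in $q=(q_1,\dots,q_r)$ means an absolutely and locally uniformly convergent series in the monomials $q^\lambda(\log q)^k$, with $\lambda$ in finitely many cosets of $\Z^r$ and $k$ bounded.

\begin{lemma}\label{exp}
Let $R\subset(\C^\times)^r$ be a connected Reinhardt domain and $S$ a connected complex manifold. Let $H$ be holomorphic in $\log q$, $q\in R$, and in $s\in S$. Suppose that for each $j$ a nonzero polynomial in the shift $\log q_j\mapsto\log q_j+2\pi i$ annihilates $H$. Then $H$ has a unique expansion in $q$, and its coefficients are holomorphic on $S$. In particular, an expansion valid on a smaller domain $R'\times S'$ extends to $R\times S$.
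\end{lemma}

\begin{proof}
The shifts of $H$ span a finite-dimensional space. On a column of basis elements the shifts act by matrices $e^{2\pi iA_j}$, with commuting $A_j$. Multiplication by $\prod q_j^{-A_j}$ makes this column single-valued, and Laurent's theorem applies. The last assertion follows because, by the identity theorem, the hypothesis can be checked on $R'\times S'$.
\end{proof}

\section{Logarithmic intertwining operator algebras}

\begin{defi}\label{ioa}
A {\it logarithmic intertwining operator algebra of central charge} $c\in\C$ consists of the following data:
\begin{itemize}
\item a set $\A$ with a distinguished element $\epsilon$;
\item Virasoro modules $W^\alpha=\coprod_\lambda W^\alpha_{[\lambda]}$ of central charge $c$, graded by the generalized eigenvalues of $L(0)$, where each $W^\alpha_{[\lambda]}$ is finite-dimensional and, for fixed $\alpha$, is zero when $\re\lambda$ is sufficiently negative;
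\item a nonzero vector $\one\in W^\epsilon$;
\item finite-dimensional spaces $\V_{\alpha\beta}^\gamma$ of linear maps $W^\alpha\otimes W^\beta\to W^\gamma\{x\}[\log x]$.
\end{itemize}
The axioms are:
\begin{enumerate}
\item {\it Virasoro covariance}: $L(n)\one=0$ for $n\ge-1$. Every $\Y\in\V$ satisfies $\frac{d}{dx}\Y(w,x)=\Y(L(-1)w,x)$ and
\begin{equation}\label{comm}
[L(m),\Y(w,x)]=\sum_{k\ge-1}\binom{m+1}{k+1}x^{m-k}\Y(L(k)w,x).
\end{equation}
Hence $B_\beta^\gamma=\{\Y(\one,x)\mid\Y\in\V_{\epsilon\beta}^\gamma\}$ consists of Virasoro module maps.
\item {\it Identity}: $B_\alpha^\alpha$ contains $1$ and $e^{2\pi iL(0)}$, and $B_\epsilon^\epsilon\one=\C\one$. The spaces $\V$ are closed under composition with $B$ at the output and at both inputs.
\item {\it Skew-symmetry}: If $\Y\in\V$, then $w_2\otimes w_1\mapsto e^{xL(-1)}\Y(w_1,e^{\pi i}x)w_2$ belongs to $\V$.
\item {\it Convergence}: The products $\Y_1(\cdot,z_1)\cdots\Y_m(\cdot,z_m)$ converge absolutely for $|z_1|>\cdots>|z_m|>0$. For fixed input and output colors they span a finite-dimensional space. (The latter is automatic if $\A$ is finite.)
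\item {\it Associativity}: On $|z_1|>|z_2|>|z_1-z_2|>0$, each product $\Y_1(\cdot,z_1)\Y_2(\cdot,z_2)$ is a finite sum of iterates $\Y_3(\Y_4(\cdot,z_1-z_2)\,\cdot\,,z_2)$.
\end{enumerate}
{\it Homomorphisms} are defined as in Section 1, except that $\varphi$ commutes with the $L(n)$ and the spaces $\V$ replace the $N_Q$.
\end{defi}

We note some immediate consequences. Skew-symmetry turns iterates into products, so iterates converge. It also shows that $\V$ is stable under $x\mapsto e^{\pm2\pi i}x$, so that the choice of branches above is immaterial, and that $\Y(w,x)\one=e^{xL(-1)}bw$ with $b\in B$. By (\ref{comm}), the coefficients of $\Y$ are homogeneous. Since $e^{2\pi iL(0)}$ lies in the finite-dimensional algebra $B_\alpha^\alpha$, the weights of $W^\alpha$ lie in finitely many cosets of $\Z$, and $L(0)-d\in B_\alpha^\alpha$.

For example, the grading-restricted generalized modules of a $C_2$-cofinite vertex operator algebra of CFT type, with all their logarithmic intertwining operators, satisfy the definition by \cite{H5} and \cite{HLZ}.

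\begin{rema}\label{old}
The nonzero intertwining operator algebras of \cite{H3} satisfy Definition \ref{ioa}. Only (\ref{comm}) needs comment. Its case $m=-1$ follows from skew-symmetry and the derivative property. Put $T(x)=\sum L(n)x^{-n-2}$, the operator attached there to $\omega$. Convergence of
$$e^{pL(-1)}T(x-p)\Y(w_1,z-p)e^{-pL(-1)}w_2$$
for $|x-p|>|z-p|>|p|$ extends $T(x)\Y(w_1,z)w_2$ to $|x-z/2|>|z|/2$. Associativity, normalized by substituting $\one$ for $\omega$, extends it to $0<|x-z|<|z|$ as $\Y(T(x-z)w_1,z)w_2$. The same argument after skew-symmetry extends it to $0<|x|<|z|$ as $\Y(w_1,z)T(x)w_2$. These three domains cover $\C\setminus\{0,z\}$, have connected pairwise intersections and have a common point. So the matrix elements are rational in $x$, and the residue theorem gives (\ref{comm}).
\end{rema}

Fix a logarithmic intertwining operator algebra $W$. We now continue its correlation functions to $C_n$. Call $p\in\C$ a {\it center} for $z\in C_n$ if $|z_{\sigma1}-p|>\cdots>|z_{\sigma n}-p|$ for some permutation $\sigma$. Let $\F_{z,p}$ be the finite-dimensional span of the germs at $z$ of the functions
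\begin{equation}\label{prod}
w_1\otimes\cdots\otimes w_n\mapsto e^{pL(-1)}\Y_1(w_{\sigma1},z_{\sigma1}-p)\cdots\Y_n(w_{\sigma n},z_{\sigma n}-p)\one.
\end{equation}
The case $p=z_{\sigma n}$ is allowed, since the last factor is a power series. The derivative of (\ref{prod}) in $p$ vanishes, so $\F_{z,p}$ is locally constant in $p$.

\begin{propo}\label{local}
The space $\F_{z,p}$ does not depend on $p$. These spaces therefore form a local system $\F_n$ of finite rank on $C_n$.
\end{propo}

\begin{proof}
First let $n=3$ and $|z_1-z_3|>|z_2-z_3|>|z_1-z_2|$. Associativity and skew-symmetry give $\F_{z,z_3}\subset\F_{z,z_2}$. If $r_{ijk}$ is the dimension of the span of the series $\Y_1(w_i,x_1)\Y_2(w_j,x_2)w_k$, this implies $r_{123}\le r_{312}$. The same holds for every labeling, so the inclusion is an equality. Skew-symmetry of the inner operator gives $\F_{z,z_2}=\F_{z,z_1}$ when $z_1-z_2$ is small, and hence on the connected set where $|z_1-z_2|$ is the shortest side. Thus the three vertices of any scalene triangle give the same space.

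Suppose that $|x_1|=|x_2|\ne|x_1-x_2|$ and $x_1\ne x_2$. Near $(x_1,x_2,0)$ the first vertex is a center. By the preceding paragraph, each product $\Y_1(w_1,\cdot)\Y_2(w_2,\cdot)$ therefore continues through $(x_1,x_2)$ to a sum of products in the opposite order.

For general $n$, by the identity theorem we may assume that the perpendicular bisectors of the pairs $z_j,z_l$ are all different. It suffices to move $p$ across one bisector at a generic point, which we take to be $0$. After relabeling,
$$|z_1|>\cdots>|z_k|=|z_{k+1}|>\cdots>|z_n|>0,\qquad|z_k-z_{k+1}|\ne|z_k|.$$
Let $H$ be a product (\ref{prod}) with $\sigma=1$ and $p=0$. Let $H'$ be obtained by replacing $\Y_k\Y_{k+1}$ with its continuation through $(z_k,z_{k+1})$. Moving the center to $\pm\varepsilon(z_{k+1}-z_k)$ extends both $H$ and $H'$ to a domain in which $(z_k,z_{k+1})$ ranges over a small bidisc and the other variables over the universal covers of thin annuli.

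Expand both functions in the other variables by Lemma \ref{exp}. The coefficients are the continuations of corresponding matrix elements of $\Y_k\Y_{k+1}$ and of its replacement, so they agree. Hence $H=H'$. This gives one inclusion between the spaces on the two sides of the bisector, and the other follows by symmetry.
\end{proof}

We put $\F_0=B\one$. Sections of $\F_n$ satisfy $\partial_{z_j}\Phi=\Phi\circ_jL(-1)$, so a germ is determined by its value at one point. They are covariant under affine maps:
\begin{equation}\label{aff}
e^{pL(-1)}t^{L(0)}\Phi(z)=\Phi(tz+p)(t^{L(0)})^{\otimes n}.
\end{equation}

For $\xi=\sum\xi_nx^{n+1}$ put $L[\xi]=\sum\xi_nL(n)$. This acts on $W$ if $\xi\in\C((x))$, and on $\overline W$ if $\xi\in\C((x^{-1}))$. For rational $\xi$, define $L[\xi]_\infty$ by the expansion of $\xi$ at $\infty$, and $L[\xi]_p$ by that of $\xi(p+x)$ at $x=0$. If the finite poles of $\xi$ are among the $z_j$, we have the {\it Ward identity}
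\begin{equation}\label{ward}
L[\xi]_\infty\Phi(z)=\sum_j\Phi(z)\circ_jL[\xi]_{z_j}.
\end{equation}
Indeed, it suffices to take $\xi=(x-z_j)^{m+1}$ and $z$ generic, and then to apply (\ref{comm}) to (\ref{prod}) with $p=z_j$.

\begin{propo}\label{affsew}
Let $\Phi$ and $\Phi'$ be germs of $\F_n$ at $(z,0)$ and of $\F_m$ at $y$, where $z=(z_1,\dots,z_{n-1})$. There is a section $\Theta$ of $\F_{n+m-1}$ such that, for small $q\ne0$,
$$\Phi(z,0)\circ_nq^{L(0)}\Phi'(y)=\Theta(z,qy)\bigl(1^{\otimes(n-1)}\otimes(q^{L(0)})^{\otimes m}\bigr).$$
The left side converges locally uniformly in $(z,y,\log q)$. The sections $\Theta$ so obtained span $\F_{n+m-1}$, and for $m=0$ it suffices to take $\Phi'=\one$.
\end{propo}

\begin{proof}
Take a small polydisc $S$ about $(z,y)$. It contains a polydisc on which the $|z_j|$ are distinct and the $|y_k|$ are distinct and nonzero. There $\Phi$ and $\Phi'$ are sums of products with center $0$, and the assertions follow from (\ref{aff}) by concatenating and splitting products. Continue $\Theta$ over the simply connected domain of the variables $(z,y,\log q)$, $(z,y)\in S$, and apply Lemma \ref{exp}.
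\end{proof}

\section{Modular functors and algebras over them from logarithmic intertwining operator algebras}

For $f\in G_1^\pm$, write $f$ as the time-one flow of a formal vector field $\xi\partial_x$ and put $U(f)=e^{L[\xi]}$. Put $U(tf)=t^{L(0)}U(f)$, with a choice of $\log t$. This gives representations of the universal covers of $G^+$ on $W$ and of $G^-$ on $\overline W$. We use the standard integrated forms of the Virasoro relations (see \cite{H1}, \cite{FB}):
\begin{gather}
U(f)L[\xi]U(f)^{-1}=L[f_*\xi]+\frac c{12}\res(\xi\,Sf),\label{conj}\\
\delta U(f)=U(f)L[\delta f/f']=L[\delta f\circ f^{-1}]U(f).\label{der}
\end{gather}
Here $f_*\xi=(f'\xi)\circ f^{-1}$, $Sf$ is the Schwarzian derivative, $\res$ is the coefficient of $x^{-1}$, and $\delta$ is differentiation in a parameter.

For $Q$ as in (\ref{decomp}), define
\begin{equation}\label{MW}
\M^W_Q=\{U(g)\Phi(z)(U(\mathring f_1)\otimes\cdots\otimes U(\mathring f_n))\mid\Phi\in(\F_n)_z\}.
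\end{equation}
This is independent of the representative by (\ref{aff}), and of the logarithms because $e^{2\pi iL(0)}\in B$. Local bases of $\F_n$ make these spaces into holomorphic vector bundles.

\begin{propo}\label{sew}
If $Q\circ_iQ'$ is defined, the contractions of elements of $\M^W_Q$ and $\M^W_{Q'}$ exist and span $\M^W_{Q\circ_iQ'}$. They converge locally uniformly in holomorphic families.
\end{propo}

\begin{proof}
The operators $U$ at the punctures that are not sewn act by finite sums on $W$ and $W'$. So we may assume that $i=n$ and
$$Q=(x;z_1+x,\dots,z_{n-1}+x,f),\qquad Q'=(g;y_1+x,\dots,y_m+x),$$
with $f\in G_1^+$ and $g\in G_2^-$. Let $Q_{q,s}$ be the result of the sewing with $f$ and $g$ replaced by $f^{(s)}$ and $qg^{(s)}$, where $f^{(0)}=g^{(0)}=x$. It is defined for $|s|<2$ and small $q\ne0$. It is also defined for $s=1$ and $0<|q|<\rho$, for some $\rho>1$. Consider the formal series in $q$ and $\log q$
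$$E(q,s)=\Phi(z,0)\circ_n\Gamma\Phi'(y),\qquad\Gamma=U(f^{(s)})q^{L(0)}U(g^{(s)}).$$
The coefficients of its matrix elements are polynomials in $s$. The contraction in question is $E(1,1)$. From now on we omit the superscripts $(s)$.

The sewn sphere has a unique global coordinate whose restriction to the part coming from $Q$ has the form $a(x)=x+O(x^{-1})$. Let $b$ be its restriction to the other part. Then
\begin{equation}\label{weld}
b=a\circ f\circ(qg)
\end{equation}
near the seam, and $Q_{q,s}=(a^{-1};a(z_j+x),b(y_k+x))$. Put $a_j(x)=a(z_j+x)-a(z_j)$ and $b_k(x)=b(y_k+x)-b(y_k)$. With $\Theta$ as in Proposition \ref{affsew}, we shall compare $E$ with
$$F(q,s)=U(a^{-1})\,\Theta(a(z_j),b(y_k))\Bigl(\bigotimes_jU(a_j)\otimes\bigotimes_kU(b_k)\Bigr)\in\M^W_{Q_{q,s}}.$$

{\it Step 1: Behavior at $q=0$.} For some constant $C$, the map $a$ is univalent on $|x|>C|q|$. By the area theorem, its coefficient of $x^{-k}$ is at most $(C|q|)^{k+1}$ in absolute value. By (\ref{weld}) and the maximum principle, $b$ is uniformly bounded on $|y|<1/(C|q|)$, so its coefficient of $y^k$ is $O(q^k)$. All these coefficients thus extend holomorphically to $q=0$.

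On each large fixed circle, (\ref{weld}) gives $b(y)/q=g(y)+O(q)+O(1/|y|)$, where the last bound is uniform in $q$. So $b/q$ has a limit at $q=0$. This limit is entire and of the form $y+O(1/y)$, and hence equals $y$.

Let $\OO$ be the ring of holomorphic functions on $|s|<2$. We have shown that
\begin{equation}\label{rings}
a\in x\OO[[q,q/x]],\qquad b/q\in\OO[[q]]+y\OO[[q,qy]],
\end{equation}
and that $a=x$ and $b/q=y$ at $q=0$. By Proposition \ref{affsew}, $F$ is defined for small $q$ and has an expansion in $q$ with coefficients in $\OO$ and exponents bounded below. Moreover $F(q,0)=E(q,0)$.

{\it Step 2: Differential equations.} Let $\delta$ be $\partial_s$ or $q\partial_q$, and put $\xi=\delta a/a'$ and $\eta=\delta b/b'$. Define
$$D_\delta H=-L[\xi]_\infty H+\sum_{j<n}H\circ_jL[\xi]_{z_j}+\sum_kH\circ_{n-1+k}L[\eta]_{y_k}.$$
By (\ref{der}), $\delta F=D_\delta F$. We claim that, as formal series,
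\begin{equation}\label{ode}
\delta E=(D_\delta+\kappa_\delta)E,\qquad
\kappa_\delta=-\frac c{12}\bigl(\res((f^{-1}_*\xi)Sf)+\res(\eta\,Sg)\bigr).
\end{equation}

By (\ref{der}), $\delta\Gamma=U(f)L[\chi]q^{L(0)}U(g)$, where $\chi=\delta f/f'+\delta(qg)\circ(qg)^{-1}$. Differentiating (\ref{weld}) gives
$$\chi=(qg)_*\eta-f^{-1}_*\xi$$
in the coordinate $u=qg(y)$. By (\ref{rings}), all three terms belong to $u\OO[[u,q/u]]$. The corresponding operators therefore act by finite sums in each order in $q$, and (\ref{conj}) gives
$$\delta\Gamma=\Gamma L[\eta]-L[\xi]\Gamma+\kappa_\delta\Gamma.$$
Again by (\ref{rings}), the coefficient of each power of $q$ is a Laurent polynomial in $\xi$ and a polynomial in $\eta$. Applying (\ref{ward}) to $\Phi$ and to $\Phi'$ proves (\ref{ode}).

{\it Step 3: Comparison.} Each matrix element of $D_\delta H$ is a finite $\OO[[q]]$-linear combination of matrix elements of $H$. So the equation for $\delta=\partial_s$ determines all the $s$-derivatives of a solution at $s=0$ from its value there. Hence
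$$E(q,s)=\exp\Bigl(\int_0^s\kappa_{\partial_s}\,ds\Bigr)F(q,s).$$
Thus $E(q,1)=k(q)F(q,1)$, where $k$ is holomorphic near $0$, $k(0)=1$, and $k$ depends only on $f$, $g$ and $c$. Comparing the equations for $\delta=q\partial_q$, for instance with $\Phi=1$ and $\Phi'=\one$, gives $qk'/k=\kappa_{q\partial_q}$.

For $s=1$ the two residues in (\ref{ode}) are contour integrals over fixed curves, on which $\xi$ and $\eta$ are holomorphic for all $0<|q|<\rho$. If $r$ is a sewing radius, one can take $f(\{|u|=r\})$ and $g^{-1}(\{|u|=r/\rho\})$. Therefore $k'/k$ is holomorphic on $|q|<\rho$, and $k$ extends to this disc without zeros. The function $F(q,1)$ extends to the universal cover of $0<|q|<\rho$ by continuation of $\Theta$.

By Lemma \ref{exp}, $E(q,1)$ converges absolutely there, and $E(1,1)=k(1)F(1,1)$. These elements span by Proposition \ref{affsew}. Finally, $a$, $b$, $k$ and $\Theta$ depend holomorphically on any further parameters, so Lemma \ref{exp} also gives the last assertion.
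\end{proof}

We can now prove:

\begin{theo}\label{forward}
With contraction as its composition, $\M^W$ is a holomorphic genus-zero modular functor. The inclusion maps make $W$ an algebra over it.
\end{theo}

\begin{proof}
Consider two simultaneous sewings, and insert $q_1^{L(0)}$ and $q_2^{L(0)}$ at the two seams, with $0<|q_1|,|q_2|<1+\varepsilon$. The two iterated contractions are the two iterated sums of one double series. By Proposition \ref{sew}, each is holomorphic in $(\log q_1,\log q_2)$. Each satisfies the hypothesis of Lemma \ref{exp}, because $e^{2\pi iL(0)}$ satisfies a polynomial equation on every $W^\alpha$. So the double series converges absolutely, which proves associativity.

The conditions of Definition \ref{mf} follow from Propositions \ref{affsew} and \ref{sew} and from $B^\epsilon_\epsilon\one=\C\one$. We have $\M_I^W=B$, and the grading axiom holds because $L(0)-d\in B$. For the continuity axiom take $v_t=U(f^{(t)})$.
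\end{proof}

\section{Virasoro operators from algebras over modular functors}

Now let $(W,\Upsilon)$ be any algebra over any genus-zero modular functor. Since $e^{2\pi id}$ lies in the finite-dimensional algebra $B(\alpha;\alpha)$, the weights of $W^\alpha$ lie in finitely many cosets of $\Z$. Call a map $u:W^\alpha\to\overline{W^\alpha}$ {\it lowering} if $P_\mu uP_\lambda=0$ unless $\re\mu<\re\lambda$, and define {\it raising} similarly.

\begin{lemma}\label{lift}
For $f\in G_1^+$ (respectively $G_1^-$) there is a unique $U(f)\in N_f(\alpha;\alpha)$ such that $U(f)-1$ is lowering (respectively raising). These operators form representations of $G_1^\pm$ and commute with $B$.
\end{lemma}

\begin{proof}
We treat $G_1^+$; the other case is symmetric. We have $N_{f^{(t)}}=t^{-d}N_ft^d$, so $t^dv_tt^{-d}\in N_f$ for the operators $v_t$ of the continuity axiom. Let $\Lambda$ be a finite set of weights and $P_\Lambda=\sum_{\lambda\in\Lambda}P_\lambda$. We claim that $P_\Lambda(u-1)P_\Lambda$ is lowering for some $u\in N_f$.

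If not, there is a linear form $\ell$ on $\mathrm{End}(P_\Lambda W^\alpha)$ with $\ell(1)=1$ that vanishes on $P_\Lambda N_fP_\Lambda$ and on the lowering operators. Conjugation by $t^d$ multiplies the block $(\mu,\lambda)$ by $t^{\mu-\lambda}$, which stays bounded as $t\to0$ if $\re\mu\ge\re\lambda$. Hence
$$0=\ell(P_\Lambda t^dv_tt^{-d}P_\Lambda)\to1,$$
a contradiction.

The solutions $u$ for the various $\Lambda$ form a decreasing family of nonempty affine subspaces of the finite-dimensional space $N_f$. So there is a common solution $u$. Let $u'$ be one for $f^{-1}$. Then $uu'$ and $u'u$ lie in $B$, so they preserve weights and must equal $1$. This proves uniqueness, and hence multiplicativity. For $b\in B$, the operator $U(f)bU(f)^{-1}$ lies in $B$ and has the same diagonal blocks as $b$, so it equals $b$.
\end{proof}

In particular $U(f)$ commutes with $e^{2\pi id}$. So $U(f)=\sum_{k\ge0}U_k(f)$, where $U_0=1$ and $U_k$ changes weights by $\mp k$. By uniqueness,
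\begin{equation}\label{hom}
U_k(f^{(t)})=t^kU_k(f),\qquad t\in\C^\times.
\end{equation}
So far $U$ is a representation of an abstract group. The next lemma will show that it is algebraic.

\begin{lemma}\label{fe}
Let $k\ge1$ and $f\in G_{k+1}^+$. There is $h\in G_{k+1}^+$ with
$$h=f\circ\underbrace{h^{(1/2)}\circ\cdots\circ h^{(1/2)}}_{2^k}.$$
\end{lemma}

\begin{proof}
Choose $C$ with $|f(x)-x|\le C|x|^{k+2}$ near $0$. Put $\|\phi\|=\sup_{0<|x|<r}|\phi(x)|/|x|^{k+2}$, and let $X$ be the complete metric space of holomorphic functions $h$ on $|x|<r$ with $\|h-x\|\le4C$. For $h_1,h_2\in X$ and $|x|<2r$,
$$|h_1^{(1/2)}(x)-h_2^{(1/2)}(x)|\le2^{-k-1}\|h_1-h_2\|\,|x|^{k+2}.$$
As $r\to0$, the derivatives of $f$ and of $h^{(1/2)}$ are $1+o(1)$ on $|x|<3r/2$, uniformly in $h\in X$. Changing the $2^k$ factors one at a time, we see that the right side of the equation is Lipschitz in $h$ with constant $\frac12+o(1)\le\frac34$. It takes $x$ to $f$, so it maps $X$ into itself and has a fixed point.
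\end{proof}

\begin{propo}\label{poly}
Each matrix element of $U(f)$, $f\in G_1^\pm$, is a polynomial in finitely many Taylor coefficients of $f$.
\end{propo}

\begin{proof}
Conjugation by $1/x$ reduces the case of $G_1^-$ to that of $G_1^+$. We show by induction that $U_k$ vanishes on $G_{k+1}^+$. If $U_1,\dots,U_{k-1}$ vanish on $G_k^+$, then $U_k$ is additive there. For $f\in G_{k+1}^+$, Lemma \ref{fe} and (\ref{hom}) give
$$U_k(h)=U_k(f)+2^k2^{-k}U_k(h),$$
so $U_k(f)=0$. Thus $U_k(f)$ depends only on the class of $f$ modulo $G_{k+1}^+$.

If $f$ is the flow of $x^{n+1}\partial_x$ at time $\sigma$, then $f^{(t)}$ is the flow at time $t^n\sigma$. By (\ref{hom}), $U_k(f)$ is proportional to $\sigma^{k/n}$ if $n\mid k$, and is zero otherwise. Modulo $G_{k+1}^+$, every $f$ is a product of such flows for $n=1,\dots,k$, at times that are polynomials in its Taylor coefficients.
\end{proof}

Differentiating, we obtain operators $L(n)$ of weight $-n$, $n\ne0$, which commute with $B$. They satisfy the Virasoro relations for indices of equal sign, and $U$ is given in terms of them as in Section 3. Since the operators $U(f)$ and $t^d$ are invertible, composition with them maps the space $N_Q$ onto the space attached to $Q$ with the corresponding coordinate changed.

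We shall use the following remark several times. If a holomorphic operator-valued function is pointwise a linear combination of finitely many pointwise independent holomorphic ones, then the coefficients are holomorphic. This follows from Cramer's rule applied to finitely many matrix elements.

\begin{propo}\label{pos}
Put $L(0)=\frac12[L(1),L(-1)]$. Then $L(0)-d\in B$, and the real parts of the weights of each $W^\alpha$ are bounded below. The operators $L(n)$ satisfy the Virasoro relations, with the central charge replaced by an element $\cc\in B(\alpha;\alpha)$.
\end{propo}

\begin{proof}
Sewing $x+\tau$ to the input of $x/(1-\sigma x)$ gives, for small $\sigma$ and $\tau$,
$$e^{\sigma L(1)}e^{\tau L(-1)}=\theta(\sigma,\tau)\,e^{\tau L(-1)/(1-\sigma\tau)}(1-\sigma\tau)^{-2d}e^{\sigma L(1)/(1-\sigma\tau)},$$
with $\theta(\sigma,\tau)\in B(\alpha;\alpha)$. The contractions on both sides are holomorphic, since up to elementary factors their matrix elements are convergent power series in $\sigma\tau$. So $\theta$ is holomorphic, and $\theta=1$ when $\sigma\tau=0$. The coefficient of $\sigma\tau$ shows that $L(0)-d\in B$. It follows that $[L(0),L(n)]=-nL(n)$.

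The Casimir operator $\Omega=L(0)(L(0)-1)-L(-1)L(1)$ commutes with $L(\pm1)$. On $W_{[\lambda]}$ put $A_k=L(-1)^kL(1)^k/(k!)^2$. Then
$$A_{k+1}=A_k\,\frac{(L(0)-k)(L(0)-k-1)-\Omega}{(k+1)^2},$$
and the last factor tends to $1$. Sewing an element of $G^+$ to the input of an element of $G^-$ is always possible, so $\sum(\sigma\tau)^kA_k$ converges for all $\sigma$ and $\tau$. If no $A_k$ vanished, we would have $\|A_{k+1}\|\ge\|A_k\|/2$ for large $k$, which is impossible. Hence $A_k=0$ for large $k$.

Every joint eigenvalue of $(L(0),\Omega)$ therefore has the form $(h,(h-j)(h-j-1))$ with an integer $j\ge0$. The corresponding eigenvalue of $L(1)L(-1)=L(0)(L(0)+1)-\Omega$ is $(j+1)(2h-j)$. As $h-\lambda$ lies in the finite spectrum of $L(0)-d$, the operator $L(1)L(-1)$ is invertible on $W_{[\lambda]}$ when $\re\lambda$ is sufficiently negative.

In that range $\dim W_{[\lambda]}\le\dim W_{[\lambda+1]}$. So in each coset of $\Z$ the dimensions become constant as $\re\lambda\to-\infty$, and $L(-1)$ and $L(1)$ become bijective. Then every $A_k$ is invertible on $W_{[\lambda]}$, which forces $W_{[\lambda]}=0$. Since only finitely many cosets occur, the weights are bounded below.

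Finally let $m,n\ge1$. Let $f$ and $g$ be the flows of $x^{m+1}\partial_x$ and $x^{1-n}\partial_x$ at small times $\sigma$ and $\tau$. Their sewing is $(\tilde g;\tilde f)$, where $\tilde g\in G_1^-$ and $\tilde f\in G^+$ are holomorphic in $(\sigma,\tau)$ and $\tilde g\tilde f=fg$ near the unit circle. Modulo $\sigma^2$ and $\tau^2$ this gives
$$(\tilde g-g)+(\tilde f-f)=(m+n)\sigma\tau x^{m-n+1}.$$
Extend $U$ to $G^\pm$ by means of $t^{L(0)}$. The matrix elements of $U(\tilde g)U(\tilde f)$ are now finite sums, and as before $U(f)U(g)=\theta\,U(\tilde g)U(\tilde f)$ with $\theta$ holomorphic and $B$-valued. The coefficient of $\sigma\tau$ shows that
$$[L(m),L(-n)]-(m+n)L(m-n)\in B.$$
This element has weight $n-m$, so it vanishes unless $m=n$. It commutes with all the $L(j)$, and it vanishes for $m=n=1$. The usual recursion from the Jacobi identity shows that for $m=n$ it equals $(m^3-m)\cc/12$ for a single element $\cc$.
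\end{proof}

The grading can be shifted on each color without affecting the axioms, and we now remove this freedom. The operator $L(0)-d$ commutes with $B$, has finite spectrum on $W^\alpha$, and has its spectral projections in $B$. Regrade $W$ by the generalized eigenvalues of $L(0)$. This changes neither $W'$ nor $\overline W$. Inserting the spectral projections in the contractions shows that these still converge absolutely, to the same sums. The other axioms are clearly preserved. We call the new grading {\it normalized}.

\begin{defi}
An algebra over a genus-zero modular functor is {\it canonical} if its grading is normalized and the maps $\Upsilon$ are inclusions, that is, $\M_Q=N_Q$.
\end{defi}

As in \cite{H3}, the purpose of this notion is to obtain an isomorphism of categories. Any algebra becomes canonical when its grading is normalized and $\M$ is replaced by its image.

\section{The equivalence theorem}

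We keep the algebra of the preceding section, with its grading normalized. For $\Phi\in N_{P(z)}$ and small $y\in\C^n$, sewing translations to the inputs gives
$$\Phi(z+y)=\Phi\circ(e^{y_1L(-1)},\dots,e^{y_nL(-1)})\in N_{P(z+y)}.$$
These sewings are simultaneous. So $\Phi(z+y)$ is a convergent power series in each $y_j$ separately, and it is holomorphic by Hartogs' theorem. By associativity, moving by $y$ and then by $y'$ is the same as moving by $y+y'$.

We thus obtain a local system $\F_n$ on $C_n$. Its sections satisfy $\partial_{z_j}\Phi=\Phi\circ_jL(-1)$, and their values at $z$ form $N_{P(z)}$. By (\ref{decomp}), every $N_Q$ is given by the right side of (\ref{MW}). In particular, the spaces $N_Q$ have local holomorphic frames.

\begin{propo}\label{wardprop}
The Ward identity (\ref{ward}) holds. The vector $\one$ is a nonzero element of $W^\epsilon$, and $\cc$ is a scalar $c$ independent of the color.
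\end{propo}

\begin{proof}
For $\Phi\in N_{P(z)}$, let $\pi(\xi)\Phi$ be the left side of (\ref{ward}) minus the right side. We first show that $\pi(\xi)\Phi\in N_{P(z)}$. Let $\gamma_s$ be the flow of $\xi\partial_x$.

If $\xi=x^{m+1}$ with $m\ge-1$, then for small $s$ the contraction $e^{sL(m)}\Phi$ lies over $(x;\gamma_s(z_j+x))$. If $\xi=(x-z_i)^{1-m}$ with $m\ge2$, then $\Phi\circ_ie^{sL(-m)}$ lies over $(\gamma_s;f_1,\dots,f_n)$, where $f_i=z_i+x$ and $f_j=\gamma_s^{-1}(z_j+x)$ for $j\ne i$. In both cases the contraction is holomorphic in $s$. So it has the form (\ref{MW}) with a germ $\Phi_s$ depending holomorphically on $s$. Differentiation at $s=0$ gives $\pi(\xi)\Phi=\pm\partial_s\Phi_s(z)|_{s=0}\in N_{P(z)}$.

The Virasoro relations and the residue theorem give
\begin{equation}\label{pi}
[\pi(\xi),\pi(\eta)]\Phi=\pi(\xi'\eta-\xi\eta')\Phi+\frac1{12}\sum_j\res_{x=z_j}(\xi'''\eta)\,(\cc\Phi-\Phi\circ_j\cc).
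\end{equation}
Hence $\pi$ restricts to a representation of the Lie algebra of polynomial vector fields on the finite-dimensional space $N_{P(z)}$. This Lie algebra is simple and infinite-dimensional, so it acts as zero. Taking $\xi=x-z_i$ and $\eta=(x-z_i)^{1-m}$ in (\ref{pi}), we get $m\pi(\eta)=0$. Thus $\pi=0$. Taking $\xi=(x-z_i)^3$ and $\eta=(x-z_i)^{-1}$, we then get $\cc\Phi=\Phi\circ_i\cc$.

For $n=0$ the Ward identity says that $L(m)\one=0$ for $m\ge-1$. In particular $\one\in W_{[0]}^\epsilon$. Since $P(1,0)\circ_1P(\emptyset)=I$, Definition \ref{mf} shows that the identity of each $W^\alpha$ has the form $\Phi(\one,\cdot)$. So $\one\ne0$. Moreover $\cc\one=c\one$ for some $c\in\C$, because $N_{P(\emptyset)}(\epsilon)=\C\one$. On $W^\alpha$ we then have $\cc=\Phi(\cc\one,\cdot)=c$.
\end{proof}

We call $c$ the {\it central charge} of the algebra. For $\Phi\in N_{P(1,0)}$, put
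\begin{equation}\label{Y}
\Y(w_1,x)w_2=x^{L(0)}\Phi(x^{-L(0)}w_1,x^{-L(0)}w_2),
\end{equation}
and let $\V$ consist of these maps.

\begin{theo}\label{inverse}
These data form a logarithmic intertwining operator algebra of central charge $c$, and $N_Q=\M_Q^W$ for every $Q$.
\end{theo}

\begin{proof}
The conditions on the modules were proved in Propositions \ref{pos} and \ref{wardprop}. The Ward identities for $\xi=1$ and $\xi=x$ integrate to (\ref{aff}). Hence $\Y(\cdot,z)$ is the value at $(z,0)$ of the section of $\F_2$ through $\Phi$.

Virasoro covariance now follows from (\ref{ward}) and the equation $\partial_{z_1}\Phi=\Phi\circ_1L(-1)$. The operators $\Y(\one,x)$ form $B$, which gives the identity axiom. Skew-symmetry follows from (\ref{aff}) and invariance under permutations.

For $|z_1|>\cdots>|z_m|>0$ we have
$$P(z_1,\dots,z_m,0)=P(z_1,0)\circ_2P(z_2,\dots,z_m,0).$$
By induction, the products $\Y_1(\cdot,z_1)\cdots\Y_m(\cdot,z_m)$ exist as iterated sums and span $N_{P(z_1,\dots,z_m,0)}$. A small change in $z_j$ is a sewing simultaneous with these, so each iterated sum is the restriction of a section of $\F_{m+1}$. In particular it is holomorphic.

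It satisfies the hypothesis of Lemma \ref{exp}, since $\V$ is finite-dimensional and stable under monodromy. By uniqueness of expansions, applied to $z_1,\dots,z_m$ in turn, its expansion is the formal product. This proves the convergence axiom.

For $|z_2|>|z_1-z_2|>0$ we also have $P(z_1,z_2,0)=P(z_2,0)\circ_1P(z_1-z_2,0)$. So at any chosen point of the common domain, a product of two operators equals a sum of iterates. Both sides are holomorphic and satisfy the $L(-1)$-derivative property, so their Taylor series agree. This proves associativity.

For $n\ge2$, the local system $\F_n$ agrees with that of Proposition \ref{local} on a nonempty open set, and hence everywhere. For $n=1$ both consist of the functions $e^{zL(-1)}b$, $b\in B$. For $n=0$ both are $B\one$. Therefore $N_Q=\M_Q^W$.
\end{proof}

We arrive at our main result.

\begin{theo}\label{main}
For every $c\in\C$, the category of logarithmic intertwining operator algebras of central charge $c$ is isomorphic to the category of canonical algebras of central charge $c$ over genus-zero modular functors.

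More generally, let $(W,\Upsilon)$ be any algebra over any genus-zero modular functor $\M$, and normalize its grading. Then $W$ has a unique structure of logarithmic intertwining operator algebra, with vacuum $\one$, for which $\Upsilon$ maps $\M$ onto $\M^W$.
\end{theo}

\begin{proof}
Start with a logarithmic intertwining operator algebra and apply Theorem \ref{forward}. By the uniqueness in Lemma \ref{lift}, the operators $U(f)$ of Section 4 are those of Section 3. So we recover the $L(n)$, and the algebra is canonical of central charge $c$. Since $\M_{P(1,0)}^W$ consists of the maps $\Y(\cdot,1)$, formula (\ref{Y}) recovers $\V$. Together with Theorem \ref{inverse}, this gives the bijection on objects and the second assertion.

A homomorphism of logarithmic intertwining operator algebras intertwines the operators $U$ and the products (\ref{prod}), and hence their continuations. So it is a homomorphism of algebras.

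Conversely, let $\varphi$ be a homomorphism of algebras and $f\in G_1^\pm$. Then $\varphi U(f)=\widetilde U(f)\tilde b\varphi$ for some $\tilde b\in\widetilde B$. The weight-preserving parts give $\varphi=\tilde b\varphi$. So $\varphi$ intertwines the $U(f)$, and hence all the $L(n)$. By (\ref{Y}), it is a homomorphism of logarithmic intertwining operator algebras.
\end{proof}

The analytic conditions imposed in \cite{H3} now become conclusions.

\begin{corol}\label{mero}
Every algebra over a genus-zero modular functor has the following properties.
\begin{enumerate}
\item The real parts of the weights of each $W^\alpha$ are bounded below, and the spaces $N_Q$ form a holomorphic modular functor.
\item For $g\in G_2^-$, the matrix elements of the sections (\ref{MW}) are polynomials in the Taylor coefficients of $g$ and the $\mathring f_j$, and in complex powers and logarithms of the $f_j'(0)$. The coefficients are matrix elements of $\Phi(z)$.
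\item Near a generic point of $z_k=z_l$, the function $\langle w',\Phi(z)(w_1,\dots,w_n)\rangle$ has an expansion in $z_k-z_l$. The real parts of its exponents have a lower bound depending only on $w_k$, $w_l$ and the colors. The function also has moderate growth at generic points of the hyperplane at infinity.
\end{enumerate}
\end{corol}

\begin{proof}
The first two assertions follow from Proposition \ref{pos}, Theorems \ref{forward} and \ref{inverse}, and (\ref{MW}). The expansions come from Proposition \ref{affsew} with $m=2$, where finitely many intermediate colors suffice because the rank is finite. The growth at infinity follows from (\ref{aff}).
\end{proof}

\begin{rema}
The text of \cite{H3} that we follow asks for finite sums of polynomials times real powers of the $z_k-z_l$. That form would make the monodromy on $C_n$ abelian, and it already fails for the Ising block $(z(1-z))^{-1/8}(1+\sqrt{1-z})^{1/2}$. Generalized meromorphicity has to be understood in terms of local expansions, as in Corollary \ref{mero}; compare \cite{H4} and \cite{C}.
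\end{rema}

\begin{rema}
Suppose that $\A$ is finite, the weights are real, and the numbers $\dim\V_{\alpha\beta}^\gamma$ are the structure constants of an associative algebra with identity $\epsilon$. Then $B_\alpha^\alpha=\C$, so $L(0)$ is semisimple and no logarithms occur. By (\ref{ward}), $\omega=L(-2)\one$ satisfies $\Y(\omega,x)=\Y(\one,x)\sum L(n)x^{-n-2}$. In view of Remark \ref{old}, these are exactly the nonzero intertwining operator algebras of \cite{H3}. The numbers $\dim\V_{\alpha\beta}^\gamma$ are the ranks of $\M^W$ over $K(2)$, and the ranks of a rational modular functor satisfy this condition. So Theorem \ref{main} restricts to the correspondence of \cite{H3}.
\end{rema}

Finally we record the case of rank one, to be compared with Theorem 5.4.5 of \cite{H1}.

\begin{corol}
Nonzero vertex operator algebras are the same as canonical algebras over genus-zero modular functors with one color and one-dimensional fibers.
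\end{corol}

\begin{proof}
For such an algebra $B=\C$, so $e^{2\pi iL(0)}=1$, and $\V=\C Y$ with $Y(\one,x)=1$. A section of $\F_3$ is determined by its value on $\one\otimes\one\otimes\one$, which is constant. So the sections are single-valued, and the products of $Y$ in both orders and its iterate are expansions of the same section. Its matrix elements are rational by Corollary \ref{mero}. These duality properties are equivalent to the Jacobi identity \cite{FHL}. Conversely, they show that a vertex operator algebra satisfies Definition \ref{ioa} with $\V=\C Y$, and its local systems have rank one.
\end{proof}

\end{document}
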